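\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newcommand{\eq}{\triangleq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\z}{\mathbf{z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}

\title{Exact Stability Limits of Event-triggered Anytime Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A non-linear plant reports its state over an erasure channel whenever the state is outside a target ball. The controller has a random processing budget and keeps precomputed inputs in a finite buffer. Quevedo, Gupta, Ma and Y\"uksel gave a sufficient condition for stochastic stability of one anytime algorithm in this setting. We determine the exact limits of stability. For their algorithm, with Markovian availability, we give for every moment order a condition that is necessary and sufficient for stability of all admissible plants, together with the exact decay rate and tail exponent. We then show that running the buffer as a queue enlarges the stability region, and that no other use of the same buffer and processor enlarges it further. Suppose that a Lyapunov function grows by at most $\alpha$ in open loop and contracts by $\rho$ under control, and that an i.i.d.\ number $M$ of inputs can be computed per step. Then some finite buffer guarantees that its mean stays bounded if and only if $\alpha\E\{(\rho/\alpha)^M\}<1$. For Lipschitz plants the same thresholds hold under disturbances, and with non-degenerate noise the loop is geometrically ergodic.
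\end{abstract}

\section{Introduction}
An embedded control loop often shares both its network and its processor with other tasks. A measurement may then be lost, or it may arrive when there is no time to use it. A designer needs to know how much of each resource stability requires.

On the communication side much is known. Control over erasure channels is treated in \cite{schsin07}, buffered input sequences in \cite{quenes12}, and event-triggered updates in \cite{tabuad07}. For linear plants and channels of random bit rate, data-rate theorems give conditions that are both necessary and sufficient \cite{mardah06,minfra09}.

On the processing side, anytime algorithms adapt the calculation to the time available \cite{bhabal04,gupluo13}. The sequence-based algorithms of \cite{quegup13,quema15} spend spare time on future inputs, which are kept in a buffer. Quevedo, Gupta, Ma and Y\"uksel \cite{qgmy14} combined one of these, Algorithm A$_1$, with an event-triggered sensor and an i.i.d.\ erasure channel. Their main result \cite[Thm.~3]{qgmy14} bounds the mean of a Lyapunov function when a certain index $\Omega$ is less than one. They list noise, ergodicity and convergence rates as open problems. Dang, Ling and Quevedo \cite{danlin19} recovered their condition through Markov jump systems and extended it to several control laws. Liu, Quevedo, Li and Vucetic \cite{liuque20} obtained conditions for Markovian resources, two lossy links and disturbances. These works give sufficient conditions for particular algorithms, in each of which a new calculation overwrites stored inputs.

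In this note we find the exact stability region in the setting of \cite{qgmy14}, first for A$_1$ and then for the best possible algorithm. We analyze a family Q$_T$, $1\le T\le\infty$. Algorithm Q$_1$ is A$_1$, while Q$_\infty$ extends the stored sequence instead of overwriting it. For every $T$ and every moment order, one spectral radius decides stability and gives the decay rate (Theorems~\ref{thm:stab} and~\ref{thm:exact}). In particular, $\Omega<1$ is exact for the mean under A$_1$, whereas boundedness in probability holds on a larger region. Theorem~\ref{thm:erg} establishes geometric ergodicity of the noisy loop on all of that larger region. Theorem~\ref{thm:opt} shows that Q$_\infty$ has the largest stability region among all algorithms with the same buffer, even those that know the future availability. Theorem~\ref{thm:rate} removes the buffer constraint and yields a counterpart of the data-rate theorems in which evaluations of the control law take the place of bits.

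The analysis rests on a comparison of sample paths. We use the effective buffer length of \cite{quegup13} and, as in \cite{danlin19}, a finite Markov chain built on it. The backward construction and the exponential martingale in Section~\ref{sec:prelim} are classical tools of queueing theory \cite{loynes62,asmuss03}. Power-law tails of random linear recursions go back to \cite{kesten73}. Geometric ergodicity of a different networked loop, linear and quantized, was shown in \cite{zuryuk13}.

\paragraph*{Notation}
We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $a^+=\max\{a,0\}$, and write $[j,k)$ for $\{j,\dots,k-1\}$. The Euclidean norm is $|\cdot|$ and the spectral radius is $\spr$. The class $\mathscr{K}_\infty$ consists of the increasing homeomorphisms of $[0,\infty)$. All maps are Borel measurable. The letters $c$ and $C$ denote positive constants that may change from line to line and never depend on time indices.

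\section{Event-driven Control with a Limited Channel and Processor}
The plant is
\begin{equation}\label{eq:plant}
x(k+1)=f(x(k),u(k))+w(k),\quad k\in\N_0,
\end{equation}
with state $x\in\R^n$, input $u\in\U$, where $0\in\U$, and disturbance $w$. The model of \cite{qgmy14} has $w\equiv0$. The sensor transmits $x(k)$ exactly when $x(k)\notin\B_d\eq\{x:|x|<d\}$, where $d\ge0$. The controller can tell silence from an erasure.

\begin{assumption}[Lyapunov bounds]\label{ass:V}
There are $V\colon\R^n\to[0,\infty)$, $\varphi_1,\varphi_2\in\mathscr{K}_\infty$, a control law $\kappa$ that vanishes on $\B_d$, and constants $0<\rho<1<\alpha$ such that
\begin{align*}
\varphi_1(|x|)\le V(x)\le\varphi_2(|x|),\quad V(f(x,0))&\le\alpha V(x),&&x\in\R^n,\\
V(f(x,\kappa(x)))&\le\rho V(x),&&x\notin\B_d.
\end{align*}
\end{assumption}

We write $D\eq\varphi_2(d)$, $\theta\eq\alpha/\rho$ and $F(x)\eq f(x,\kappa(x))$. These are the bounds in \cite[Assumptions 1 and 4]{qgmy14}, with three harmless normalizations. The values of $\kappa$ on $\B_d$ are never applied there, $\rho=0$ can be replaced by a small positive number, and for $\alpha\le1$ the function $V$ never increases along the undisturbed loop.

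An \emph{iteration} is one evaluation of $\kappa$ and one of $f$. As in \cite{qgmy14}, moving and clearing buffer entries takes no processor time. Let $M(k)$ be the number of iterations that the controller can complete at step $k$ if the sensor transmits. An erasure gives $M(k)=0$, so $M(k)\ge1$ means that a transmitted state is received.

\begin{assumption}[Availability]\label{ass:M}
$M(k)=m(\xi(k))\in\N_0$, where $\xi$ is a stationary irreducible Markov chain on a finite set, with transition matrix $P$, and is independent of $(x(0),w)$. Some state $\xi^\circ$ has $m(\xi^\circ)=0$ and $P(\xi^\circ,\xi^\circ)>0$.
\end{assumption}

In \cite{qgmy14}, a packet arrives with probability $q$ and the processor then allows $j$ iterations with probability $p_j$. This is the i.i.d.\ case, with $r_j\eq\Prob\{M(k)=j\}$ given by $r\eq r_0=1-q+qp_0$ and $r_j=qp_j$ for $j\ge1$. The state $\xi^\circ$ exists unless $r=0$, in which case every step outside $\B_d$ is controlled.

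\begin{assumption}[Regularity; used only with disturbances]\label{ass:L}
For some $L\ge1$ and all $x,x',u$, we have $|f(x,u)-f(x',u)|\le L|x-x'|$ and $|V(x)-V(x')|\le L|x-x'|$.
\end{assumption}

No continuity of $\kappa$ is needed. Since we treat all powers of $V$, a quadratic Lyapunov function is covered through its square root.

\section{Event-driven Anytime Control with a Queue}
Fix a buffer size $\Lambda\in\N$ and $T\in\N\cup\{\infty\}$. Time is divided into \emph{frames} $[iT,(i+1)T)$, with a single frame if $T=\infty$. The buffer is a queue, initially empty, and a predicted state $\chi$ is kept from one step to the next. At time $k$, Algorithm Q$_T$ proceeds as follows.
\begin{enumerate}
\item If the sensor is silent, empty the queue and go to Step 4.
\item If $M(k)\ge1$, and the queue is empty or no iteration has yet been made in the current frame, \emph{restart}: empty the queue and set $\chi\leftarrow x(k)$.
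\item Repeat up to $M(k)$ times, while the queue has fewer than $\Lambda$ entries: append $\kappa(\chi)$ and set $\chi\leftarrow F(\chi)$.
\item Remove the first entry of the queue and apply it. If there is none, apply $0$.
\end{enumerate}
For $T=1$ every calculation restarts, and we recover A$_1$. For $T=\infty$ no input is calculated twice. A finite $T$ limits the age of the measurement on which the inputs are based, which matters under disturbances.

Let $y(k)\le\Lambda-1$ be the queue length before Step 1 and $\lambda(k)$ the length before Step 4. For $T<\infty$, put $R(k)=1$ if $k$ is the first time in its frame with $M(k)\ge1$, and $R(k)=0$ otherwise. For $T=\infty$, put $R\equiv0$. If $x(k)\in\B_d$, then $\lambda(k)=y(k+1)=0$. Otherwise
\begin{equation}\label{eq:free}
\lambda(k)=\min\{\Lambda,(1-R(k))y(k)+M(k)\},\qquad y(k+1)=(\lambda(k)-1)^+.
\end{equation}
Indeed, a restart with $R(k)=0$ discards nothing. Either the queue is empty by Step 2, or an earlier opportunity in the frame fell on a visit to $\B_d$ and the queue has been empty since.

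\section{Stochastic Stability -- Preliminaries}\label{sec:prelim}
We call (\ref{eq:free}), applied at all times regardless of $x$, the \emph{free buffer}. It is driven by $\xi$ alone. A buffer \emph{starves} at time $k$ if $\lambda(k)=0$. We put $a(k)=\alpha$ in that case and $a(k)=\rho$ otherwise. Let $U_T(j,k)$ be the number of starvations in $[j,k)$ of the free buffer started from $y(j)=0$, and define
\[
\Pi_T(j,k)\eq\rho^{k-j}\theta^{U_T(j,k)},\qquad Y_T(k)\eq\max_{0\le j\le k}\Pi_T(j,k).
\]

\begin{lem}[Comparison of buffers]\label{lem:comp}
(a) The free buffer started from $y(j)=y$ starves between $U_T(j,k)-y$ and $U_T(j,k)$ times in $[j,k)$. The actual buffer with $y(j)=y$ starves at least as often as this free buffer.

(b) $U_\infty\le U_T\le U_1$, and $U_T(0,k)\le U_\infty(0,k)+(\Lambda-1)\lceil k/T\rceil$ for $T<\infty$.
\end{lem}
\begin{IEEEproof}
The recursion (\ref{eq:free}) is nondecreasing in $y(k)$ and nonincreasing in $R(k)$, and visits to $\B_d$ only lower the buffer. This gives all the orderings. For two free buffers with the same $R$, the gap between their values of $y$ never grows. It falls by at least one whenever only the lower buffer starves. This proves (a). In (b), the gap between the buffers for $\infty$ and $T$ can also jump up, but only once per frame and by at most $\Lambda-1$.
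\end{IEEEproof}

Let $\zeta(k)$ consist of $\xi(k)$ and the free $y(k)$. For $T<\infty$ include also the phase $k\bmod T$ and a flag recording whether $M\ge1$ has occurred earlier in the frame. Then $\zeta$ is a finite Markov chain and $a(k)$ is a function $a(\zeta(k))$. By moving to $\xi^\circ$ and staying there, the chain can reach from any state the state $\zeta^\circ$ with $\xi=\xi^\circ$ and all other components zero. Hence it has exactly one closed communicating class. Let $\Phi$ be the transition matrix on that class and $\varpi$ its invariant law. Define
\begin{equation}\label{eq:mu}
\mu_T(s)\eq\spr\big(\diag(a^s)\Phi\big),\qquad \gamma_T\eq\sum_\zeta\varpi(\zeta)\log a(\zeta).
\end{equation}

\begin{lem}[Moments and tails of the products]\label{lem:prod}
Suppose that Assumption~\ref{ass:M} holds.

(a) There is $s_T\in[0,\infty)$ such that, for $s>0$, $\mu_T(s)<1$ if and only if $s<s_T$. Moreover, $s_T>0$ if and only if $\gamma_T<0$.

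(b) For each $s>0$, $c\,\mu_T(s)^{k-j}\le\E\{\Pi_T(j,k)^s\}\le C\mu_T(s)^{k-j}$.

(c) If $s_T>0$, then $\liminf_k\Prob\{Y_T(k)>t\}\ge ct^{-s_T}$ for all $t\ge1$. If $s_T=0$, then $Y_T(k)\to\infty$ in probability.

(d) Let $b>s_T>0$, and let the nonnegative sequence $(\eta_j)$ be independent of $\xi$, with $\sup_j\E\{\eta_j^b\}<\infty$. Then $\sup_k\Prob\{\sum_{j=0}^k\Pi_T(j,k)\eta_j>t\}=O(t^{-s_T})$.
\end{lem}
\begin{IEEEproof}
Since $\xi$ is aperiodic, its stationary law is the $\xi$-marginal of $\varpi$ conditioned on phase zero. We can therefore draw $y(0)$, given $\xi(0)$, so that $\zeta(0)$ has this conditioned law (the law $\varpi$ if $T=\infty$). Then $\zeta(k),\zeta(k-1),\dots,\zeta(0)$ is a Markov chain with the irreducible kernel $\tilde\Phi(\zeta,\zeta')=\varpi(\zeta')\Phi(\zeta',\zeta)/\varpi(\zeta)$. By Lemma~\ref{lem:comp}, $\prod_{i=j}^{k-1}a(\zeta(i))$ lies between $\theta^{1-\Lambda}\Pi_T(j,k)$ and $\Pi_T(j,k)$. It thus suffices to study
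\[
Z_n\eq\prod_{i=1}^n a(\tilde\zeta(i))
\]
for a $\tilde\Phi$-chain $\tilde\zeta$ started from any of its finitely many states.

The matrix $\tilde\Phi\diag(a^s)$ is similar to the transpose of $\diag(a^s)\Phi$. It has a positive eigenvector $h$ with eigenvalue $\mu_T(s)$. Hence $\mu_T(s)^{-n}Z_n^sh(\tilde\zeta(n))$ is a martingale, and (b) follows.

By (b) and H\"older's inequality, $\log\mu_T$ is convex. It vanishes at $0$, where its slope is $\gamma_T$ by first-order perturbation of the Perron root. The cycle through $\zeta^\circ$ on which $\xi\equiv\xi^\circ$ gives $\mu_T(s)\ge P(\xi^\circ,\xi^\circ)\alpha^s\to\infty$. This proves (a), and $\mu_T(s_T)=1$.

If $\gamma_T<0$, then $Z_n\to0$ almost surely. Stop the martingale for $s=s_T$ when $Z_n$ first exceeds $t\ge1$. At that time $Z_n\le\alpha t$, so the stopped martingale is bounded, and
\begin{equation}\label{eq:cl}
ct^{-s_T}\le\Prob\{\sup_nZ_n>t\}\le Ct^{-s_T}.
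\end{equation}
If $\gamma_T\ge0$, sample $\log Z_n$ at the visits to $\zeta^\circ$. This gives a random walk with integrable increments of nonnegative mean. The cycle just mentioned shows that they are not all zero, so $\sup_nZ_n=\infty$ almost surely. This proves (c).

For (d), index the weights backwards from $k$, extended by zero. Let $\tau_l$ be the first time with $Z_n\ge2^l$, $l\in\N_0$, and fix $0<s<s_T$. For $\tau_l\le n<\tau_{l+1}$ we have $Z_n<2^{l+1}$ and $Z_{\tau_l}\le\alpha2^l$, so $Z_n^b\le C2^{lb}(Z_n/Z_{\tau_l})^s$. Independence, the strong Markov property and (\ref{eq:cl}) give
\[
\E\big\{(Z_{\tau_l+i}\,\eta_{\tau_l+i})^b\,1_{\{\tau_l+i<\tau_{l+1}\}}\big\}\le C2^{l(b-s_T)}\mu_T(s)^i .
\]
Sum over $i\ge0$ and $l\le\log_2t$, using Minkowski's inequality if $b\ge1$ and subadditivity of $v\mapsto v^b$ otherwise. The result is
\[
\E\Big\{\Big(\sum_nZ_n\eta_n\Big)^b1_{\{\sup_nZ_n\le t\}}\Big\}\le Ct^{b-s_T}.
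\]
Markov's inequality and (\ref{eq:cl}) complete the proof.
\end{IEEEproof}

\section{Stability with the Queue Algorithm}
The case $T=1$ of this section concerns the algorithm of \cite{qgmy14}. We write $\sigma_s\eq\sup_k\E\{|w(k)|^s\}$.

\begin{thm}[Stability with Algorithm Q$_T$]\label{thm:stab}
Suppose that Assumptions~\ref{ass:V} and~\ref{ass:M} hold, and that either $w\equiv0$, or $T<\infty$ and Assumption~\ref{ass:L} holds. If $s>0$ and $\mu_T(s)<1$, then for all $k\in\N_0$,
\begin{equation}\label{eq:main}
\E\{\varphi_1(|x(k)|)^s\}\le\E\{V(x(k))^s\}\le C\mu_T(s)^k\,\E\{V(x(0))^s\}+C(D^s+\sigma_s),
\end{equation}
where $C$ depends only on $s,T,\Lambda,\alpha,\rho,m,P$ and, with disturbances, $L$. Such an $s$ exists whenever $\gamma_T<0$. In that case, if $\E\{V(x(0))^b\}$ and $\sigma_b$ are finite for some $b>s_T$, then
\[
\sup_k\Prob\{V(x(k))>t\}=O(t^{-s_T}).
\]
\end{thm}
\begin{IEEEproof}
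Let $a(k)$ refer to the actual buffer. We claim that
\begin{equation}\label{eq:step}
V(x(k+1))\le\begin{cases}a(k)V(x(k))+\eta(k),&x(k)\notin\B_d,\\ \eta(k),&x(k)\in\B_d.\end{cases}
\end{equation}
Here $\eta(k)=\alpha D$ if $w\equiv0$. Otherwise, with $H=T+\Lambda-1$ and $w(i)=0$ for $i<0$,
\[
\eta(k)=\alpha D+2L^H\sum_{i=k-H+1}^k|w(i)|.
\]
If $\lambda(k)=0$, the claim follows from the open-loop bound and, with disturbances, from Assumption~\ref{ass:L}.

Let $\lambda(k)\ge1$, and let $k_0\le k$ be the time of the latest restart. For $k_0\le i\le k$ we have $u(i)=\kappa(\hat x(i))$, where $\hat x(i)=F^{i-k_0}(x(k_0))$. If $w\equiv0$, then $\hat x(k)=x(k)$ and $V(x(k+1))\le\rho V(x(k))$.

With disturbances, all iterations since $k_0$ belong to the frame of $k_0$, so $k-k_0\le H-1$. The error $e(i)=|x(i)-F^{i-k_0}(x(k_0))|$ satisfies $e(k_0)=0$ and $e(i+1)\le Le(i)+|w(i)|$ for $k_0\le i\le k$. Since $\kappa=0$ on $\B_d$, we have $V(F(\chi))\le\rho V(\chi)+\alpha D$ for every $\chi$. Therefore
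\[
V(x(k+1))\le V(F(\hat x(k)))+Le(k+1)\le\rho V(x(k))+\alpha D+L\big(e(k)+e(k+1)\big),
\]
which gives (\ref{eq:step}).

Now fix $k$. Let $j$ be the largest index in $\{1,\dots,k\}$ with $x(j-1)\in\B_d$, or $j=0$ if there is none. On $[j,k)$ the actual buffer obeys (\ref{eq:free}). By Lemma~\ref{lem:comp}, $\prod_{i=l}^{k-1}a(i)\le\Pi_T(l,k)$ for $j\le l\le k$. Iterating (\ref{eq:step}) from time $j$ gives, on every sample path,
\begin{equation}\label{eq:path}
V(x(k))\le\Pi_T(0,k)V(x(0))+\sum_{l=1}^k\Pi_T(l,k)\,\eta(l-1).
\end{equation}
The products are independent of $(x(0),\eta)$. By Lemma~\ref{lem:prod}(b), the $l$-th summand has $s$-th moment at most $C\mu_T(s)^{k-l}(D^s+\sigma_s)$. Minkowski's inequality, or subadditivity if $s<1$, yields (\ref{eq:main}). The other statements follow from Lemma~\ref{lem:prod}(a) and (d).
\end{IEEEproof}

The right side of (\ref{eq:path}) does not involve the visits to $\B_d$. This is why we need no information about their distribution, which depends on the plant. The next result shows that the condition, the rate and the tail exponent are all best possible.

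\begin{thm}[Exactness]\label{thm:exact}
Suppose that Assumption~\ref{ass:M} holds. Apply Q$_T$ to the plant
\begin{equation}\label{eq:scalar}
f(x,u)=\alpha x+u,\qquad \kappa(x)=(\rho-\alpha)x\ \text{ for }|x|\ge d,\qquad V(x)=|x|,
\end{equation}
with $w\equiv0$. For every fixed $x(0)$, $\E\{|x(k)|^s\}\ge c\,\mu_T(s)^k|x(0)|^s$. If $x(0)=d>0$, then:
\begin{enumerate}
\item[(i)] $\E\{|x(k)|^s\}\to\infty$ whenever $s>0$ and $\mu_T(s)\ge1$;
\item[(ii)] $|x(k)|\to\infty$ in probability if $\gamma_T\ge0$;
\item[(iii)] $\liminf_k\Prob\{|x(k)|>t\}\ge ct^{-s_T}$ for all large $t$ if $\gamma_T<0$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Here $|x(k+1)|=a(k)|x(k)|$. By Lemma~\ref{lem:comp}, $|x(k)|\ge\theta^{1-\Lambda}\Pi_T(j,k)|x(j)|$ for all $j\le k$. Taking $j=0$ gives the first claim. If $x(0)=d$, then $|x(j)|\ge\rho d$ for all $j$, because the state grows inside $\B_d$. Thus $|x(k)|\ge\rho d\,\theta^{1-\Lambda}Y_T(k)$, and Lemma~\ref{lem:prod}(c) gives (ii) and (iii). For (i) we have $s\ge s_T$. Apply Fatou's lemma to $\int_0^\infty st^{s-1}\Prob\{|x(k)|>t\}\,dt$.
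\end{IEEEproof}

In the i.i.d.\ case the conditions are explicit. We state them for $s=1$. For other orders, raise $V$, $D$, $\alpha$ and $\rho$ to the power $s$.

\begin{cor}[I.i.d.\ availability]\label{cor:iid}
Let $M$ be i.i.d.\ with $r>0$. Put $G=\sum_{j\ge1}r_j(r\rho)^{\min\{j,\Lambda\}}$, and define $t_0=1$ and $rt_{i+1}=t_i/\rho-\sum_{j\ge1}r_jt_{(i+1-j)^+}$. Set
\begin{equation}\label{eq:Omega}
\Omega_1\eq\alpha\,\frac{r(1-\rho)+G}{1-\rho+\rho G},\qquad \Omega_\infty\eq\frac{\alpha\,t_{\Lambda-1}}{\rho\,t_\Lambda}.
\end{equation}
For $T\in\{1,\infty\}$, $\mu_T(1)<1$ if and only if $\Omega_T<1$. In that case, under Assumption~\ref{ass:V} with $w\equiv0$ and $\E\{V(x(0))\}<\infty$,
\begin{equation}\label{eq:ult}
\limsup_{k\to\infty}\E\{V(x(k))\}\le\alpha D+\frac{r(\alpha-1)(\alpha-\rho\Omega_T)}{(1-\rho)(1-\Omega_T)}\,D.
\end{equation}
\end{cor}
\begin{IEEEproof}
Start the free buffer empty, and let $\Delta$ count the steps up to and including the first starvation. We first show that $\Omega_T=\alpha\E\{\rho^{\Delta-1}\}$.

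For $T=1$, put $\psi=\E\{\rho^{\Delta-1}1_{\{M(0)\ge1\}}\}$ and, as in \cite{quegup13}, condition on the next calculation. If $\lambda(0)=j\ge1$, it comes at a time $i\le j$, or else the buffer starves at time $j$. These cases contribute $\sum_{i=1}^j\rho^ir^{i-1}\psi+(r\rho)^j$. Hence $\psi=\psi\rho(1-r-G)/(1-r\rho)+G$, which gives $\alpha(r+\psi)=\Omega_1$.

For $T=\infty$, let $v_y=\E\{\rho^{\Delta-1}\mid y(0)=y\}$ and $v_{-1}=1/\rho$. Then $v_y=\rho\sum_{j\ge0}r_jv_{\min\{\Lambda,y+j\}-1}$ for $0\le y<\Lambda$. So the numbers $v_{\Lambda-1-i}/v_{\Lambda-1}$, $0\le i\le\Lambda$, obey the recursion for $t_i$, and $\alpha v_0=\Omega_\infty$.

In both cases the free buffer regenerates after each starvation, so
\[
\sum_{k\ge0}\E\{\Pi_T(0,k)\}=\E\Big\{\sum_{i<\Delta}\rho^i\Big\}\sum_{n\ge0}\Omega_T^n=\frac{1-\rho\Omega_T/\alpha}{1-\rho}\sum_{n\ge0}\Omega_T^n .
\]
With Lemma~\ref{lem:prod}(b), this proves the equivalence.

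For $w\equiv0$, the term $\eta$ is not needed in the first line of (\ref{eq:step}). Thus $V(x(k))\le\Pi_T(0,k)V(x(0))+\alpha D\,Y_T(k)$. Now $\Pi_T(l,k)=\alpha\Pi_T(l+1,k)$ if $M(l)=0$, and $\Pi_T(l,k)\le\Pi_T(l+1,k)$ otherwise. Hence
\[
Y_T(k)\le1+(\alpha-1)\sum_{l<k}1_{\{M(l)=0\}}\Pi_T(l+1,k).
\]
Taking expectations gives (\ref{eq:ult}).
\end{IEEEproof}

The number $\Omega_1$ is the index $\Omega$ as evaluated in \cite[Lemma~2]{qgmy14}. We note that the additive constant $D/(1-\Omega)$ stated in \cite[Thm.~3]{qgmy14} is too small in general. For $r=0$ it equals $D$. Yet if $\alpha\rho=1$ and (\ref{eq:scalar}) starts just inside $\B_d$, the state alternates between values close to $d$ and $\alpha d$. This agrees with the first term of (\ref{eq:ult}).

We turn to stationarity. If $y(k)\ge1$, let $\hat x(k)$ be the predicted state from which the first remaining entry was calculated. Otherwise let $\hat x(k)=x(k)$. The pair $(\hat x(k),y(k))$ determines the queue and, if it is nonempty, $\chi$. So for i.i.d.\ disturbances and $T<\infty$, the process $\z(k)\eq(x(k),\hat x(k),y(k),\xi(k))$, sampled at the multiples of $T$, is a homogeneous Markov chain.

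\begin{thm}[Geometric ergodicity]\label{thm:erg}
Suppose that Assumptions~\ref{ass:V} to~\ref{ass:L} hold, $T<\infty$ and $\gamma_T<0$. Let $w$ be i.i.d.\ and independent of $x(0)$, with a density bounded away from zero on bounded sets and with $\sigma_s<\infty$ for some $s\in(0,s_T)$. Then $\{\z(iT)\}$ has a unique invariant probability measure $\pi$. There is $\epsilon\in(0,1)$ such that, for every initial state $\z$,
\[
\big\|\Prob_\z\{\z(iT)\in\cdot\}-\pi\big\|_{\mathrm{TV}}\le C\big(1+W(\z)\big)\epsilon^i,\qquad W(\z)\eq V(x)^s+|x-\hat x|^s.
\]
If $\sigma_b<\infty$ for some $b>s_T$, then $\pi\{V(x)>t\}=O(t^{-s_T})$.

Conversely, consider (\ref{eq:scalar}) with $d=0$ and standard Gaussian $w$. If $\gamma_T<0$, then $\pi\{|x|>t\}\ge ct^{-s_T}$ for large $t$. If $\gamma_T\ge0$, there is no invariant probability measure.
\end{thm}
\begin{IEEEproof}
We use Harris' theorem \cite[Thm.~1.2]{haimat11} in the following form. Suppose that a Markov kernel $\mathcal P$ satisfies $\mathcal PW\le W/2+C$, and that on each sublevel set of $W$ the measures $\mathcal P(\z,\cdot)$ dominate a common nonzero measure. Then $\mathcal P$ has a unique invariant probability measure, and $\mathcal P^i(\z,\cdot)$ converges to it geometrically in total variation, with prefactor $C(1+W(\z))$.

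Entries present at time $0$ are used only before time $\Lambda$. They are never extended, since the first calculation of a frame restarts. So (\ref{eq:path}) remains valid if $2L^H|x(0)-\hat x(0)|$ is added to $\eta(k)$ for $k<\Lambda$. For $k\ge\Lambda$, the error recursion gives $|x(k)-\hat x(k)|\le\eta(k-1)$. Conditioning on $\xi(0)$ changes the upper bound in Lemma~\ref{lem:prod}(b) only by a constant. Hence
\begin{equation}\label{eq:drift}
\E_\z\{W(\z(k))\}\le C\mu_T(s)^kW(\z)+C,\qquad k\ge\Lambda.
\end{equation}

Choose a multiple $n>\Lambda$ of $T$ so large that $C\mu_T(s)^n\le1/2$ and that the event $E=\{\xi(n-\Lambda)=\dots=\xi(n)=\xi^\circ\}$ has probability at least some $c_0>0$ from every initial state. On $E$ we have $u(n-1)=0$ and $y(n)=0$. Fix a sublevel set of $W$. By (\ref{eq:drift}) there is $v$ such that $E\cap\{V(x(n-1))\le v\}$ has probability at least $c_0/2$ from every point of that set. On this event, $x(n)=f(x(n-1),0)+w(n-1)$. The first term lies in the bounded set $\{V\le\alpha v\}$, and $w(n-1)$ is independent of that term and of the event. So the law of $\z(n)$ dominates a fixed multiple of the uniform law on $\{(x,x,0,\xi^\circ):|x|\le1\}$.

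Harris' theorem now applies to the $n$-step kernel. By uniqueness, its invariant measure is also invariant for the $T$-step kernel. The total variation distance to $\pi$ is nonincreasing along frames, so the convergence holds at all multiples of $T$. The tail bound passes to the limit from Theorem~\ref{thm:stab}.

For the converse, the loop is linear given $\xi$. The response to $w(j-1)$ is multiplied by $\alpha$ at each step until the next restart, and by $a(i)$ from then on. By Lemma~\ref{lem:comp}, its coefficient in $x(k)$ is at least $\theta^{1-\Lambda}\Pi_T(j,k)$. Also $\Pi_T(0,k)\le\alpha\Pi_T(1,k)$. So, given $\xi$ and any initial state, $x(k)$ is Gaussian with standard deviation at least $cY_T(k)$ for $k\ge1$. Shifting a centered Gaussian does not decrease the probability of $\{|x|>t\}$. Both claims now follow from Lemma~\ref{lem:prod}(c).
\end{IEEEproof}

\section{Stability with Arbitrary Algorithms}
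By Theorem~\ref{thm:exact}, a larger stability region can only come from a different algorithm. We now find the largest one.

A \emph{buffered algorithm of size $\Lambda$} maintains a set $B(k)$ of at most $\Lambda$ inputs, with $B(-1)$ empty. The set $B(k)$ is chosen from $B(k-1)$ and from at most $M(k)$ new values of $\kappa$, and $u(k)\in B(k)\cup\{0\}$. Nothing else is restricted. The algorithm may evaluate $\kappa$ at any points, reuse inputs and work inside $\B_d$. Its choices may depend on the plant and on the entire future of $\xi$. The class contains every Q$_T$, both algorithms of \cite{quegup13}, and the unbuffered schemes that apply zero or hold the last input.

\begin{lem}[Service bound]\label{lem:serve}
Suppose that each input value \emph{serves} at most one step in $[j,k)$, and that $0$ serves none. Under any buffered algorithm of size $\Lambda$, there are at least $U_\infty(j,k)-\Lambda$ steps $i\in[j,k)$ that $u(i)$ does not serve.
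\end{lem}
\begin{IEEEproof}
Let $y'(i)$ and $\lambda'(i)$ count the elements of $B(i-1)$ and $B(i)$, respectively, that serve a step in $[i,k)$. Let $N'(i)$ count the steps in $[j,i)$ served by the applied input. Then $\lambda'(i)\le\min\{\Lambda,y'(i)+M(i)\}$ and
\[
N'(i+1)\le N'(i)+\min\{1,\lambda'(i)\},\qquad N'(i+1)+y'(i+1)\le N'(i)+\lambda'(i).
\]
The free buffer for $T=\infty$, started from $y(j)=0$, satisfies these three relations with equality, where $N(i)=i-j-U_\infty(j,i)$. We claim that
\[
N'(i)\le N(i)+\Lambda,\qquad N'(i)+y'(i)\le N(i)+y(i)+\Lambda.
\]
Both hold at $i=j$. If they hold at $i$, then $N'(i)+\lambda'(i)\le N(i)+\lambda(i)+\Lambda$, and the relations above give both at $i+1$. Take $i=k$.
\end{IEEEproof}

\begin{thm}[Optimality of the queue]\label{thm:opt}
Suppose that Assumption~\ref{ass:M} holds, and fix $\alpha$, $\rho$, $\Lambda$ and $d>0$.

(a) There is an undisturbed plant on $\R^2$ that satisfies Assumption~\ref{ass:V} with $V(x)=|x|$, and a fixed initial state, such that (i)--(iii) of Theorem~\ref{thm:exact} hold with $T=\infty$ under \emph{every} buffered algorithm of size $\Lambda$.

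(b) For $T<\infty$ and $s>0$,
\[
\mu_\infty(s)\le\mu_T(s)\le\min\{\mu_1(s),\,\theta^{s(\Lambda-1)/T}\mu_\infty(s)\}.
\]
Hence, if $\mu_\infty(s)<1$, then for all large $T$ the bound (\ref{eq:main}) holds, with $\mu_T(s)<1$, for all disturbed plants satisfying Assumptions~\ref{ass:V} and~\ref{ass:L}. If $\mu_\infty(s)>1$, some plant satisfying both assumptions has $\sup_k\E\{V(x(k))^s\}=\infty$ under every buffered algorithm of size $\Lambda$, even with $w\equiv0$.
\end{thm}
\begin{IEEEproof}
Identify $\R^2$ and $\U$ with $\mathbb C$. Let $\kappa(x)=x/|x|$ outside $\B_d$, and $x(0)=d$.

(a) Take $\omega$ with $\omega/\pi$ irrational, and put
\begin{equation}\label{eq:hard}
f(x,u)=\begin{cases}\rho e^{\im\omega}x,&|x|\ge d\text{ and }u=\kappa(x),\\ \alpha e^{\im\omega}x,&\text{otherwise.}\end{cases}
\end{equation}
Whatever the inputs, $x(i)$ has direction $e^{\im\omega i}$ and modulus at least $\rho d$. Say that $u$ serves step $i$ if $u=e^{\im\omega i}$. These values are distinct. A step multiplies $|x|$ by at least $\rho$, and by $\alpha$ if it is not served. Lemma~\ref{lem:serve}, applied for every $j\le k$, gives
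\[
|x(k)|\ge\rho d\,\theta^{-\Lambda}Y_\infty(k).
\]
Conclude as in the proof of Theorem~\ref{thm:exact}.

(b) The inequalities follow from Lemmas~\ref{lem:comp}(b) and~\ref{lem:prod}(b). For the last claim, take an integer $K\ge2$ and $\omega=2\pi/K$. Put $f(0,u)=0$ and
\[
f(x,u)=e^{\im\omega}\Big[\alpha-(\alpha-\rho)\big(1-K\big|u-x/|x|\big|\big)^+\Big]x .
\]
Assumption~\ref{ass:V} holds with $V(x)=|x|$. So does Assumption~\ref{ass:L}, because $\big|x/|x|-x'/|x'|\big|\le2|x-x'|/|x|$. Say that $u$ serves step $i$ if $|u-e^{\im\omega i}|<1/K$. Any $K$ consecutive directions are at mutual distance at least $4/K$. So Lemma~\ref{lem:serve} applies on each window $[lK,(l+1)K)$. By Lemma~\ref{lem:comp}(a), $\sum_{l<n}U_\infty(lK,(l+1)K)\ge U_\infty(0,nK)$. Hence $|x(nK)|\ge d\,\theta^{-n\Lambda}\Pi_\infty(0,nK)$. The $s$-th moment diverges once $K$ is so large that $\mu_\infty(s)^K>\theta^{s\Lambda}$.
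\end{IEEEproof}

Say that an algorithm \emph{guarantees} a property if the property holds for every undisturbed plant satisfying Assumption~\ref{ass:V} with the given $\alpha,\rho$ and $d>0$, and for every fixed $x(0)$. Theorems~\ref{thm:stab} and~\ref{thm:opt} show that \emph{some buffered algorithm of size $\Lambda$ guarantees $\sup_k\E\{V(x(k))^s\}<\infty$ if and only if $\mu_\infty(s)<1$}. For boundedness in probability the exact condition is $\gamma_\infty<0$. Algorithm Q$_\infty$ attains both.

The plant (\ref{eq:hard}) also shows that Assumption~\ref{ass:L} cannot simply be dropped from Theorem~\ref{thm:stab}. Let $M$ be i.i.d., and add zero-mean i.i.d.\ noise with a density. If $M(k)=0$, the input of Q$_T$ was calculated before $w(k-1)$ acted, so it equals $x(k)/|x(k)|$ with probability zero. Jensen's inequality gives $\E\{|x(k+1)|\}\ge(r\alpha+(1-r)\rho)\E\{|x(k)|\}$. This is the rate of the unbuffered algorithm in \cite[Thm.~1]{qgmy14}.

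Finally, we remove the buffer constraint. Define
\[
\nu(s)\eq\alpha^s\spr\big(\diag(\theta^{-sm})P\big).
\]
In the i.i.d.\ case, $\nu(s)=\alpha^s\E\{(\rho/\alpha)^{sM}\}$. For the converse we allow any \emph{query controller}. This is a causal, possibly randomized rule with unlimited memory and arithmetic, which observes $x(k)$ and $M(k)$ and may apply any input. It learns about $f$ and $\kappa$ only from these observations and from evaluations: at step $k$, at most $M(k)$ of $\kappa$ and finitely many of $f$.

\begin{thm}[Computation rate]\label{thm:rate}
Suppose that Assumption~\ref{ass:M} holds, $d>0$ and $s>0$.

(a) For every $\Lambda$, $\mu_\infty(s)\ge\max\{\rho^s,\nu(s)\}$, and $\mu_\infty(s)$ tends to this bound as $\Lambda\to\infty$. Consequently, some buffered algorithm of finite size guarantees $\sup_k\E\{V(x(k))^s\}<\infty$ if and only if $\nu(s)<1$. One guarantees boundedness in probability if and only if
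\begin{equation}\label{eq:rate}
\E\{M\}>\frac{\log\alpha}{\log(\alpha/\rho)}.
\end{equation}

(b) For every query controller there is an undisturbed plant satisfying Assumption~\ref{ass:V} with $\E\{V(x(k))^s\}\ge c\,\nu(s)^k$. So no query controller guarantees a bounded $s$-th moment if $\nu(s)>1$.
\end{thm}
\begin{IEEEproof}
Let $S_k=\sum_{i<k}M(i)$. By the Perron--Frobenius theorem, $\E\{(\alpha^k\theta^{-S_k})^s\mid\xi(0)\}$ lies between two constant multiples of $\nu(s)^k$. These constants do not depend on $\Lambda$.

(a) The lower bound follows from $U_\infty(0,k)\ge(k-S_k)^+$. For the upper bound, a queue that is full at some time in $[0,\Lambda)$ does not starve during the rest of that interval. The capacity therefore does not affect $U_\infty(0,\Lambda)$. The usual formula for an unbounded queue gives $U_\infty(0,\Lambda)=\max_{0\le j\le\Lambda}(j-S_j)$. Thus $\Pi_\infty(0,\Lambda)=\max_j\rho^{\Lambda-j}\alpha^j\theta^{-S_j}$, and
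\[
\E\{\Pi_\infty(0,\Lambda)^s\mid\xi(0)\}\le C(\Lambda+1)\max\{\rho^s,\nu(s)\}^\Lambda
\]
with $C$ independent of $\Lambda$. By Lemma~\ref{lem:comp}(a), $\Pi_\infty(0,n\Lambda)\le\prod_{l<n}\Pi_\infty(l\Lambda,(l+1)\Lambda)$. The Markov property and Lemma~\ref{lem:prod}(b) then give
\[
\mu_\infty(s)\le[C(\Lambda+1)]^{1/\Lambda}\max\{\rho^s,\nu(s)\}.
\]
This proves the limit, and with Theorems~\ref{thm:stab} and~\ref{thm:opt} the first equivalence. The function $\log\nu$ is convex and vanishes at $0$, where its slope is $\log\alpha-\E\{M\}\log\theta$. So (\ref{eq:rate}) holds exactly when $\nu(s)<1$ for some $s>0$. By Lemma~\ref{lem:prod}(a), this holds exactly when $\gamma_\infty<0$ for some $\Lambda$.

(b) Let $g_0,g_1,\dots$ be independent and uniform on $[1,2]$, and independent of $\xi$ and of the controller's randomization. Use (\ref{eq:hard}) with $x(0)=d$ and a new control law. Outside $\B_d$, put $\kappa(x)=g_l$ if $x$ has direction $e^{\im\omega l}$ with $l\in\N_0$, and $\kappa(x)=1$ otherwise. Regard each plant transition as one more evaluation of $f$. Call an evaluation of $f$ outside $\B_d$ in direction $e^{\im\omega l}$ a \emph{guess} if no evaluation of $\kappa$ has yet returned $g_l$ in that direction.

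Consider the fictitious run in which every guess at $(x,u)$ is answered by $\alpha e^{\im\omega}x$. Until $g_l$ is returned, this run does not depend on $g_l$. So each of its countably many guesses has $u=g_l$ with probability zero, and the true run coincides with it almost surely. Step $l$ can therefore contract only if $\kappa$ has been evaluated in direction $e^{\im\omega l}$. At most $S_k$ steps in $[0,k)$ contract, so $|x(k)|\ge d\,\alpha^k\theta^{-S_k}$ for all $k$, almost surely. By Fubini's theorem the same holds for some fixed sequence $(g_l)$.
\end{IEEEproof}

The right side of (\ref{eq:rate}) is less than one. So one iteration per step on average, with a large enough buffer, keeps the state bounded in probability for any $\alpha$ and $\rho$.

\section{Numerical Examples}
We take the resources of the first example in \cite{qgmy14}: $\Lambda=4$, $q=0.75$ and $p_0=\dots=p_4=0.2$. Then $r=0.4$ and $r_1=\dots=r_4=0.15$. Table~\ref{tab} gives the supremum of the values of $\alpha$ for which a bounded mean of $V$ is guaranteed. Its columns solve $r\alpha+(1-r)\rho=1$, $\Omega_1=1$, $\Omega_\infty=1$ and $\nu(1)=1$, respectively.

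\begin{table}[h]
\centering
\caption{Stability thresholds for $\alpha$}\label{tab}
\begin{tabular}{c|cccc}
$\rho$&No buffer&A$_1$, $\Lambda=4$&Q$_\infty$, $\Lambda=4$&Q$_\infty$, $\Lambda\to\infty$\\\hline
0.5&1.750&2.185&2.258&2.260\\
0.9&1.150&1.421&1.749&1.888\\
0.99&1.015&1.050&1.158&1.722
\end{tabular}
\end{table}

The gain is largest when the control law contracts slowly. Algorithm A$_1$ cannot profit from a longer buffer here, since it never stores more than four inputs.

The buffer starves a fraction $0.1624$ of the time under A$_1$ and $0.0524$ under Q$_\infty$, both with $\Lambda=4$ and in the absence of visits to $\B_d$. For $\rho=0.9$, boundedness in probability is therefore guaranteed up to $\alpha\approx1.72$ with A$_1$ and up to $\alpha\approx6.71$ with Q$_\infty$. Since $\E\{M\}=1.5$, condition (\ref{eq:rate}) holds for every $\alpha$.

\section{Conclusions}
We have determined when event-triggered anytime control can guarantee stability, for every moment order and for Markovian availability. The condition of \cite{qgmy14} is exact for the mean under A$_1$. A queue attains the largest region possible with the same resources. For Lipschitz plants, periodic restarts retain that region under disturbances, and non-degenerate noise makes the loop geometrically ergodic.

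Some questions remain. The constants in (\ref{eq:main}) are not optimized, and our bound on the disturbance gain grows exponentially with $T$. We have not decided the boundary case $\mu_\infty(s)=1$ for general buffered algorithms when only Lipschitz plants are admitted, nor the case $\nu(s)=1$ for query controllers. Several control laws \cite{danlin19} and a lossy actuator link \cite{liuque20} are not covered.

\begin{thebibliography}{99}
\bibitem{schsin07} L.~Schenato, B.~Sinopoli, M.~Franceschetti, K.~Poolla, and S.~S. Sastry, ``Foundations of control and estimation over lossy networks,'' \emph{Proc. IEEE}, vol.~95, pp.~163--187, 2007.

\bibitem{quenes12} D.~E. Quevedo and D.~Ne\v{s}i\'c, ``Robust stability of packetized predictive control of nonlinear systems with disturbances and Markovian packet losses,'' \emph{Automatica}, vol.~48, pp.~1803--1811, 2012.

\bibitem{tabuad07} P.~Tabuada, ``Event-triggered real-time scheduling of stabilizing control tasks,'' \emph{IEEE Trans. Automat. Contr.}, vol.~52, pp.~1680--1685, 2007.

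\bibitem{mardah06} N.~C. Martins, M.~A. Dahleh, and N.~Elia, ``Feedback stabilization of uncertain systems in the presence of a direct link,'' \emph{IEEE Trans. Automat. Contr.}, vol.~51, pp.~438--447, 2006.

\bibitem{minfra09} P.~Minero, M.~Franceschetti, S.~Dey, and G.~N. Nair, ``Data rate theorem for stabilization over time-varying feedback channels,'' \emph{IEEE Trans. Automat. Contr.}, vol.~54, pp.~243--255, 2009.

\bibitem{bhabal04} R.~Bhattacharya and G.~J. Balas, ``Anytime control algorithms: Model reduction approach,'' \emph{J. Guid. Contr. Dyn.}, vol.~27, pp.~767--776, 2004.

\bibitem{gupluo13} V.~Gupta and F.~Luo, ``On a control algorithm for time-varying processor availability,'' \emph{IEEE Trans. Automat. Contr.}, vol.~58, 2013.

\bibitem{quegup13} D.~E. Quevedo and V.~Gupta, ``Sequence-based anytime control,'' \emph{IEEE Trans. Automat. Contr.}, vol.~58, pp.~377--390, 2013.

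\bibitem{quema15} D.~E. Quevedo, W.-J. Ma, and V.~Gupta, ``Anytime control using input sequences with Markovian processor availability,'' \emph{IEEE Trans. Automat. Contr.}, vol.~60, 2015; arXiv:1405.0751.

\bibitem{qgmy14} D.~E. Quevedo, V.~Gupta, W.-J. Ma, and S.~Y\"uksel, ``Stochastic stability of event-triggered anytime control,'' arXiv:1312.2390, 2013.

\bibitem{danlin19} T.~V. Dang, K.~V. Ling, and D.~E. Quevedo, ``Stability analysis of event-triggered anytime control with multiple control laws,'' \emph{IEEE Trans. Automat. Contr.}, vol.~64, 2019; arXiv:1804.07876.

\bibitem{liuque20} W.~Liu, D.~E. Quevedo, Y.~Li, and B.~Vucetic, ``Anytime control under practical communication model,'' arXiv:2012.00962, 2020.

\bibitem{loynes62} R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58, pp.~497--520, 1962.

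\bibitem{asmuss03} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd~ed. Springer, 2003.

\bibitem{kesten73} H.~Kesten, ``Random difference equations and renewal theory for products of random matrices,'' \emph{Acta Math.}, vol.~131, pp.~207--248, 1973.

\bibitem{zuryuk13} R.~Zurkowski, S.~Y\"uksel, and T.~Linder, ``On rates of convergence for Markov chains under random time state dependent drift criteria,'' arXiv:1312.4210, 2013.

\bibitem{haimat11} M.~Hairer and J.~C. Mattingly, ``Yet another look at Harris' ergodic theorem for Markov chains,'' in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}. Birkh\"auser, 2011, pp.~109--117.
\end{thebibliography}
\end{document}
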